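\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathcal{K}}
\DeclareMathOperator{\cx}{conv}

\title{Laminar Disclosure to Privately Informed Agents:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit information design for privately informed agents whose utilities are linear in a real-valued state. Candogan and Strack showed that if there is one agent, or if there are finitely many actions, then some optimal mechanism is laminar partitional, and they bounded the depth of its partitions. We give a short, self-contained proof of this theorem, with the same bounds. Both cases and all type profiles are handled by a single extreme point of a relaxed problem. Counting linear equations bounds the number of recommendations in each pooling interval, and sliding a window across the interval produces the partition.
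\end{abstract}

\section{Introduction}

We consider a designer who controls information about a real-valued state and faces agents with private types. She may be a seller who discloses quality to a buyer of unknown taste, or a mediator who reports demand to firms with unknown costs.

\citet{CS} proved that she needs only very simple mechanisms. For each reported type profile she can partition the states and recommend one action profile on each element, and the convex hulls of the elements can be taken nested or disjoint. Moreover, each state is either an element by itself or lies in a pooling interval made up of a bounded number of elements. We give a simpler proof of these results, which are their Theorem~1 and Proposition~2.

The original proof splits the problem into one program per type profile, in different ways for one agent and for several. In each program it selects a solution with a maximal set of binding majorization constraints, solves moment problems on subintervals, and passes to a limit. A long induction then builds the partition. With several agents a further approximation is needed, because different action profiles may share a posterior mean.

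Our proof works with the joint distribution of the recommendation and the posterior mean. Among the optimal joint distributions we keep those whose posterior mean varies least, and take an extreme point. An extreme point cannot be reweighted in two opposite directions without violating a constraint, so it has few atoms in each pooling interval. We then serve these atoms one at a time. For each, we slide a window across the unassigned states until its mean is right. The remaining atoms can still be served, because a concave function that is nonnegative at the ends of the window is nonnegative inside it.

This argument needs no decoupling, no auxiliary programs and no approximation of mechanisms. It also does not use Blackwell's characterization of feasible posterior means, or any characterization of extreme points under majorization or moment constraints. The Appendix contains the whole proof.

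\paragraph{Literature Review}
The model belongs to the literature on persuasion \citep{KG} and information design in games \citep{BM}. \citet{GK} describe signals through integrated distribution functions, as we do. \citet{KMZL} and \citet{GS} treat a privately informed agent with two actions. The closest work is \citet{CS}, and we know of no other complete proof of their theorem. \citet{STZ} adapt their construction to disclosure games.

Our tools have precedents. Splitting the state space where the majorization constraint binds, and perturbing where it is slack, is the method of \citet{KMS} and \citet{ABSY} for problems without side constraints. \citet{KMS26} give simpler proofs of the characterizations in \citet{KMS}, \citet{Nikzad} studies majorization with side constraints, and \citet{Wang} reweights neighborhoods of support points in higher dimensions. Counting constraints to bound an extreme point is classical \citep{Dubins,Winkler}.

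In martingale transport our window is known as the shadow of an atom. \citet{BJ} show that shadows can be removed successively, \citet{BHN} describe them through integrated distribution functions, and \citet{NWZ} use them to construct deterministic couplings. The partition lemma of \citet{CS} also removes one interval at a time, and part of its proof uses concavity. It starts from the largest mean and assumes strict slack, and dropping these requirements shortens the induction considerably. Our contribution is the selection of one joint distribution to which these elementary tools apply directly, and the short proof that results.

\section{Model}

The model is that of \citet{CS}. There is a designer (she) and a finite set $N$ of agents (he).

\paragraph{States and Types}
The state $\omega\in\Omega=[0,1]$ has an atomless distribution $F$. We use the same letter for a measure on $[0,1]$ and its distribution function. Agent $i$ has a type in a finite set $\Theta_i$. The profile $\theta\in\Theta=\prod_i\Theta_i$ is independent of $\omega$ and has probability $\phi(\theta)$. Each type of each agent has positive probability.\footnote{Some profiles may have probability zero. We define mechanisms on them too, so that every misreport has an outcome. If certain misreports are ruled out instead, delete the corresponding constraints; the proof is unaffected.}

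\paragraph{Actions and Utilities}
Agent $i$ chooses an action in a nonempty compact metric space $A_i$, and $A=\prod_iA_i$. His utility is $u_i(a,\omega,\theta)$ and the designer's is $v(a,\omega,\theta)$.

\begin{assumption}[Quasi-Linearity]
For every $\theta$, each $u_i$ and $v$ has the form $c(a)\omega+d(a)$ with $c$ and $d$ continuous.
\end{assumption}

\paragraph{Recommendation Mechanisms}
A mechanism draws an action profile from a distribution that depends on the state and the reported types, and shows each agent his own coordinate. We identify it with the tuple $\lambda=(\lambda^\theta)_{\theta\in\Theta}$, where $\lambda^\theta$ is the joint law of the action profile and the state after the report $\theta$. This is a probability measure on $X=A\times[0,1]$, whose points we write as $(a,m)$.

Suppose agent $i$ has type $\eta_i$, reports $\theta_i$, and responds to recommendations with a Borel map $\sigma:A_i\to A_i$. Up to a positive factor that depends only on $i$ and $\eta_i$, his payoff is
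\[
U_i(\eta_i,\theta_i,\sigma)=\sum_{\theta_{-i}}\phi(\eta_i,\theta_{-i})\int u_i\big(\sigma(a_i),a_{-i},m,(\eta_i,\theta_{-i})\big)\,d\lambda^{(\theta_i,\theta_{-i})}.
\]
A mechanism is \emph{optimal} if it maximizes $V(\lambda)=\sum_\theta\phi(\theta)\int v(a,m,\theta)\,d\lambda^\theta$ among the mechanisms that satisfy
\begin{equation}\tag{IC}\label{IC}
U_i(\eta_i,\eta_i,\mathrm{id})\ge U_i(\eta_i,\theta_i,\sigma)\qquad\text{for all } i,\eta_i,\theta_i,\sigma .
\end{equation}

\subsection{An Example}

Let $F$ be uniform. Suppose three action profiles are to be recommended with probabilities $0.2,\,0.4,\,0.4$ and posterior means $0.5,\,0.35,\,0.65$. The first receives the window $[0.4,0.6]$. For the second we slide a window containing mass $0.4$ of the remaining states until their mean is $0.35$, which gives $[0.1,0.4)\cup(0.6,0.7]$. The third receives what is left, $[0,0.1)\cup(0.7,1]$, and its mean is $0.65$ as required. A later window can jump over an earlier one but cannot use its states. This is why the partition is laminar.

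\section{Analysis}

We first relax the designer's problem and then state the theorem. The last subsection gives the two propositions from which it follows. Throughout, either $A$ is finite or $|N|=1$.

\subsection{A Relaxed Problem}

For finite measures $H,G$ on $[0,1]$ and $x\in\RR$, let
\[
D_{H,G}(x)=\int (x-y)^+\,d(H-G)(y)=\int_{-\infty}^x\big(H(t)-G(t)\big)\,dt .
\]
We call $G$ a \emph{contraction} of $H$, written $G\succeq H$, if the two measures have the same mass and first moment and $D_{H,G}\ge0$. In that case $D_{H,G}$ vanishes outside $(0,1)$ and also equals $\int(y-x)^+\,d(H-G)(y)$.

A \emph{plan} is a tuple $\lambda$ of probability measures on $X$ whose $m$-marginals satisfy $G^\theta\succeq F$. Every mechanism is a plan, with $G^\theta=F$. We extend $V$ and \eqref{IC} to plans by the same formulas. Two plans are \emph{equivalent} if they give the same value to $\int(c(a)m+d(a))\,d\lambda^\theta$ for all $\theta$ and all bounded Borel $c,d$. By quasi-linearity, equivalent plans give the same $V$ and the same $U_i$. To \emph{pool} a plan is to replace each $\lambda^\theta$ by the law of $(a,M^\theta(a))$, where $M^\theta(a)=\EE_{\lambda^\theta}[m\mid a]$.

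If $|N|\ge2$, let $\KK$ be the set of plans that satisfy \eqref{IC}. If $|N|=1$, put $\bar u(m,\eta)=\max_a u(a,m,\eta)$ and let $\KK$ be the set of plans that satisfy
\begin{equation}\tag{IC$'$}\label{IC1}
\int u(a,m,\eta)\,d\lambda^\eta\ge\int\bar u(m,\eta)\,d\lambda^\theta\qquad\text{for all }\eta,\theta\in\Theta .
\end{equation}

\begin{lemma}\label{lem:relax}
The set $\KK$ is nonempty, convex and weakly compact, and its elements satisfy \eqref{IC}. Pooling any plan that satisfies \eqref{IC} yields an equivalent plan in $\KK$.
\end{lemma}

Hence a mechanism is optimal if it is equivalent to a maximizer of $V$ on $\KK$.

\subsection{Laminar Partitional Mechanisms}

\begin{definition}
A partition of an interval is \emph{laminar} if some strict partial order $\rhd$ on its elements satisfies $P=\cx P\setminus\bigcup_{P':\,P\rhd P'}\cx P'$ for every element $P$. A mechanism is \emph{laminar partitional} if for each $\theta$ there is a laminar partition $P^\theta$ of $\Omega$ on each element of which it recommends a single action profile.
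\end{definition}

Let $P^\theta(\omega)$ be the element containing $\omega$, and set
\[
n=|\Theta|\ \text{ if }|N|=1,\qquad\qquad n=\sum_{i\in N}|A_i|^2|\Theta_i|\ \text{ if }|N|\ge2 .
\]

\begin{theorem}[Candogan and Strack]\label{thm}
If $A$ is finite or $|N|=1$, some optimal mechanism is laminar partitional. It can be chosen so that for each $\theta$ there are at most countably many disjoint intervals $I^\theta_k$ with the following properties.
\begin{enumerate}
\item[(i)] If $\omega\notin\bigcup_kI^\theta_k$, then $P^\theta(\omega)=\{\omega\}$.
\item[(ii)] If $\omega\in I^\theta_k$, then $P^\theta(\omega)\subseteq I^\theta_k$.
\item[(iii)] Each $I^\theta_k$ contains at most $n+2$ elements of $P^\theta$, so at most $n+2$ action profiles are recommended in it.
\item[(iv)] Outside a null set of states, distinct elements receive distinct recommendations. If $A$ is finite, this holds without exception and the intervals cover $\Omega$.
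\end{enumerate}
\end{theorem}

Parts (i) and (ii) are Theorem~1 of \citet{CS}, and parts (iii) and (iv) contain their Proposition~2. Part (iv) also shows that the partition is the one generated by the recommendations themselves.

\subsection{Extreme Plans and Their Laminar Structure}

For $G\succeq F$, call the components of the open set $\{D_{F,G}>0\}$ the \emph{slack intervals} of $G$, and let $Z$ be the rest of $[0,1]$. The slack intervals will be the pooling intervals. A standard fact lets us treat them separately.

\begin{lemma}\label{lem:split}
Every slack interval $I$ satisfies $G|_I\succeq F|_I$ and $G(I)>0$. Moreover, $G|_Z=F|_Z$.
\end{lemma}

The first proposition selects the plan that we will implement.

\begin{proposition}\label{prop:plan}
Some maximizer $\lambda$ of $V$ on $\KK$ has the following properties for every $\theta$.
\begin{enumerate}
\item[(a)] $m=M^\theta(a)$ holds $\lambda^\theta$-almost surely.
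\item[(b)] For each slack interval $I$ of $G^\theta$, the restriction of $\lambda^\theta$ to $A\times I$ consists of at most $n+2$ atoms.
\item[(c)] If $|N|=1$, then $a=\alpha^\theta(m)$ holds $\lambda^\theta$-almost surely for some Borel map $\alpha^\theta$.
\end{enumerate}
\end{proposition}

The bound $n+2$ counts the equations that a reweighting must respect: one for mass, one for the mean, and $n$ for incentives. Since the atoms are pairs $(a,m)$, action profiles that share a posterior mean are counted separately and need no further argument.

The second proposition turns atoms into sets of states. The means $m_j$ may be listed in any order and may repeat.

\begin{proposition}\label{prop:window}
Let $H$ be a finite atomless measure concentrated on an interval $I\subseteq[0,1]$. Suppose that $G=\sum_{j=1}^Kp_j\delta_{m_j}\succeq H$, where $K\ge1$ and all $p_j>0$. Then $I$ has a partition into Borel sets $P_1,\dots,P_K$ such that
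\[
H(P_j)=p_j,\qquad \int_{P_j}y\,dH(y)=p_jm_j,\qquad P_j\cap\cx P_i=\emptyset\ \text{ for } i<j .
\]
This partition is laminar, and the convex hulls of its elements are nested or disjoint.
\end{proposition}

\section{Discussion and Conclusion}

The proof separates two parts of the theorem. Laminarity comes from Proposition~\ref{prop:window} and has nothing to do with incentives. The depth bound comes from counting incentive constraints. We note two consequences.

\paragraph{Finitely Many Actions}
Let $A$ be finite. Pool any mechanism, optimal or not, and apply Proposition~\ref{prop:window} with $H=F$. This gives an equivalent laminar partitional mechanism, and the designer may choose the order in which action profiles receive their windows.

\paragraph{Other Side Constraints}
Consider maximizing the integral of an upper semicontinuous function over $G\succeq F$, subject to $n$ weak linear inequalities with continuous integrands. If the problem is feasible, Bauer's maximum principle gives a solution that is an extreme point of the feasible set. The proof of Proposition~\ref{prop:plan}(b), with $A$ a singleton, shows that it has at most $n+2$ atoms in each slack interval. With Lemma~\ref{lem:split} and Proposition~\ref{prop:window}, this recovers Propositions~3 and~4 of \citet{CS}.

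\appendix
\section*{Appendix}

Besides conditional distributions and Jensen's inequality, we use three textbook facts. The probability measures on a compact metric space form a weakly compact set. A nonempty compact convex subset of a locally convex Hausdorff space has an extreme point (Krein--Milman). A finite Bayesian game has an equilibrium in mixed strategies (Nash).

\begin{proof}[Proof of Lemma~\ref{lem:relax}]
The set $\KK$ is defined by linear equalities and weak inequalities with continuous integrands, so it is convex and compact. Since $u\le\bar u$, \eqref{IC1} implies \eqref{IC}.

Pooling a plan yields a plan by Jensen's inequality, and an equivalent one by iterated expectations. It therefore preserves \eqref{IC}. If $|N|=1$, fix $\eta,\theta$ and a dense sequence in $A$. Let $\sigma_k(a)$ be the first maximizer of $u(\cdot,M^\theta(a),\eta)$ among the first $k$ terms. Applying \eqref{IC} to $\sigma_k$ and letting $k\to\infty$ gives \eqref{IC1} for the pooled plan.

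Finally, the game in which nothing is disclosed has an equilibrium, because $A$ is finite or there is one agent. Recommending to each agent an independent draw from the equilibrium strategy of his reported type satisfies \eqref{IC}. Pooling this mechanism shows that $\KK\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Write $D=D_{F,G}$. Each $x\in Z$ minimizes $D$ on $\RR$, so the one-sided derivatives there satisfy $F(x)-G(x-)\le0\le F(x)-G(x)$. Hence $G(x-)=G(x)=F(x)$. Applied to the endpoints of a slack interval $I$, this shows that $F|_I-G|_I$ has distribution function $(F-G)\mathbf 1_I$. Thus $F(I)=G(I)$ and $D_{F|_I,G|_I}=D\mathbf 1_I$. This function is nonnegative, vanishes at $1$, and is not identically zero, so $G|_I\succeq F|_I$ and $G(I)>0$. Subtracting these functions from $D$, for all $I$, leaves $D_{F|_Z,G|_Z}=0$. Hence $F|_Z=G|_Z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plan}]
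Among the maximizers of $V$ on $\KK$, keep those that minimize $\sum_\theta\int m^2\,d\lambda^\theta$. Both objectives are linear and continuous, so these plans form a nonempty compact face of $\KK$. Let $\lambda$ be an extreme point of this face, and hence of $\KK$.

(a) Pooling $\lambda$ gives another maximizer in $\KK$ and lowers the second objective by $\sum_\theta\int(m-M^\theta(a))^2\,d\lambda^\theta$. This sum must therefore be zero.

For (b) and (c), fix $\theta$ and consider the following $n$ functions on $X$:
\[
\begin{array}{lll}
\mathbf 1_{\{a_i=s\}}\,u_i\big(b,a_{-i},m,(\eta_i,\theta_{-i})\big), & i\in N,\ s,b\in A_i,\ \eta_i\in\Theta_i, & \text{if }|N|\ge2;\\[4pt]
\bar u(m,\eta), & \eta\in\Theta, & \text{if }|N|=1 .
\end{array}
\]
Call them $g_1,\dots,g_n$. Replacing $\lambda^\theta$ by a probability measure $(1+h)\lambda^\theta$ preserves the incentive constraints defining $\KK$ as long as it preserves the integrals of these functions. Indeed, for $|N|\ge2$ every term of \eqref{IC} that involves $\lambda^\theta$ is a linear combination of these integrals. For $|N|=1$ the same is true of \eqref{IC1}, because its case $\eta=\theta$ forces $u(a,m,\theta)=\bar u(m,\theta)$ almost surely, and this survives reweighting. As $\lambda$ is extreme, we conclude:
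\begin{itemize}
\item[$(*)$] If $|h|\le1$, $\int hg_k\,d\lambda^\theta=0$ for all $k$, and the $m$-marginals of both $(1\pm h)\lambda^\theta$ are contractions of $F$, then $h=0$ almost surely.
\end{itemize}

(b) Suppose that the support of $\lambda^\theta$ has $n+3$ points in $A\times I$. Give them disjoint neighborhoods $B_1,\dots,B_{n+3}$ inside $A\times[l,r]$, for some $[l,r]\subset I$. Each has positive mass. The $n+2$ homogeneous equations
\[
\int h\,d\lambda^\theta=\int hm\,d\lambda^\theta=\int hg_1\,d\lambda^\theta=\dots=\int hg_n\,d\lambda^\theta=0
\]
have a solution $h=\sum_jc_j\mathbf 1_{B_j}$ with $c\ne0$. Reweighting by $1\pm h$ changes $D_{F,G^\theta}(x)$ by $\mp\int(x-m)^+h\,d\lambda^\theta$. This change is zero for $x\le l$, and by the first two equations also for $x\ge r$. On $[l,r]$ it is at most $\max_j|c_j|$ in absolute value, while $D_{F,G^\theta}$ has a positive minimum there. After scaling $c$ down, $h$ contradicts $(*)$.

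(c) For a Borel set $B\subseteq A$, let $h=\mathbf 1_B(a)-\EE_{\lambda^\theta}[\mathbf 1_B(a)\mid m]$. Reweighting by $1\pm h$ leaves the $m$-marginal unchanged, and the $g_k$ depend only on $m$. So $h=0$ almost surely by $(*)$. Thus, almost surely, the conditional law of $a$ given $m$ assigns probability $0$ or $1$ to every set in a countable base of $A$. It is then a point mass, and $\alpha^\theta(m)$ is its location.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
We use induction on $K$. For $K=1$ take $P_1=I$. For $K\ge2$, let $T=H(I)$ and $Q(s)=\min\{x\in[0,1]:H(x)\ge s\}$. As $H$ is atomless, for $t\in[0,T-p_1]$ the window $W_t=[Q(t),Q(t+p_1)]$ has mass $p_1$ and mean $p_1^{-1}\int_t^{t+p_1}Q(s)\,ds$, which is continuous in $t$. If $x$ is the right endpoint of $W_0$, then
\[
\int_{W_0}(x-y)\,dH=\int(x-y)^+\,dH\ge\int(x-y)^+\,dG\ge p_1(x-m_1),
\]
so $W_0$ has mean at most $m_1$. The same computation with $(y-x)^+$ shows that $W_{T-p_1}$ has mean at least $m_1$. Hence some window $W=[l,r]$ has mean exactly $m_1$.

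The measures $H'=H-H|_W$ and $G'=G-p_1\delta_{m_1}$ have the same mass and first moment. For $x\notin(l,r)$, the map $y\mapsto(x-y)^+$ is affine on $W$, so $D_{H',G'}(x)=D_{H,G}(x)\ge0$. On $[l,r]$, where $H'$ has no mass, $D_{H',G'}$ is an affine function minus a convex one. It is thus concave there and nonnegative at $l$ and $r$, hence nonnegative throughout. So $G'\succeq H'$.

Let $P_2',\dots,P_K'$ be the partition of $I$ that the induction hypothesis gives for $H'$ and $G'$. Then $P_1=I\cap W$ and $P_j=P_j'\setminus W$ for $j\ge2$ have the three stated properties.

For laminarity, note that a point of $\cx P_j$ lies in no $P_k$ with $k>j$. Therefore $P_j=\cx P_j\setminus\bigcup_{i<j}\cx P_i$. Also, for $i<j$ the interval $\cx P_i$ misses $P_j$, so it is either contained in $\cx P_j$ or disjoint from it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Take $\lambda$ from Proposition~\ref{prop:plan}, fix $\theta$, and let the $I_k^\theta$ be the slack intervals of $G^\theta$. We first deal with the remaining set $Z$, on which $G^\theta$ and $F$ agree by Lemma~\ref{lem:split}.
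\begin{itemize}
\item If $A$ is infinite, then $|N|=1$. Make each $\omega\in Z$ an element by itself, and set $a(\omega)=\alpha^\theta(\omega)$ and $m(\omega)=\omega$.
\item If $A$ is finite, then $G^\theta$ has finite support by (a). Since $F$ is atomless, $Z$ is null for both measures. Since each slack interval carries mass, there are finitely many of them. Enlarge them, by adding the points of $Z$, to intervals that partition $\Omega$.
\end{itemize}
On $A\times I_k^\theta$ the plan has at most $n+2$ atoms $(a^j,m_j)$, with masses $p_j$. By Lemma~\ref{lem:split} we can apply Proposition~\ref{prop:window} to $H=F|_{I_k^\theta}$. On the resulting element $P_j$, set $a(\omega)=a^j$ and $m(\omega)=m_j$. Ordering the elements within each interval by their indices makes the whole partition laminar, and (i)--(iii) hold.

By construction $(a(\omega),m(\omega))$ has law $\lambda^\theta$, and $m(\omega)$ is the mean state on the element containing $\omega$. The mechanism that recommends $a(\omega)$ is therefore equivalent to $\lambda$, and by Lemma~\ref{lem:relax} it is optimal.

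Finally, the pair $(a(\omega),m(\omega))$ identifies the element containing $\omega$, and by (a) its first coordinate determines its second for almost every $\omega$. If $A$ is finite, every element has positive probability, so there are no exceptions. This proves (iv).
\end{proof}

\end{document}
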